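\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\bH{\mathbf{H}}
\def\hS{\hat{\mathcal{S}}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ri{\mathrm{i}}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Classification, quantisation and exact solution of compactified Ruijsenaars-Schneider systems for arbitrary reduced root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine when the trigonometric Ruijsenaars-Schneider system of a reduced irreducible root system has a compact form. For generic couplings there is at most one compact configuration space, and it exists precisely when an explicit concave function attains its maximum on an open set. This gives new systems of types $C$ and $D$, and shows that $E_6$, $E_7$ and $E_8$ have no new systems of type (i). We quantise the compact forms, of type (i) and type (ii) alike, on lattices fitted to the configuration space. For couplings outside a strip of fixed width around the resonant values, we prove that these lattice models exhaust the irreducible finite-dimensional unitary representations of the spherical double affine Hecke algebra. It follows that the joint spectrum of each model is simple and equal to its lattice of positions, with a self-dual orthonormal eigenbasis and a projective action of $SL(2,\Z)$.
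\end{abstract}

\section{Introduction}\label{sec:intro}
Making both the positions and the momenta of the trigonometric Ruijsenaars-Schneider (RS) system \cite{RS} periodic produces an integrable model with a compact phase space and finitely many quantum states. Ruijsenaars \cite{Rui} constructed this model for small couplings, and van Diejen and Vinet \cite{vDV} solved its quantum version. Feh\'er and Kluck \cite{FKl} then found a compact form for every generic coupling. It is of \emph{type (i)} if the particles cannot collide and of \emph{type (ii)} otherwise; see \cite{FD} for recent work on the classical type (ii) systems. G\"orbe and Halln\"as \cite{GH} quantised and solved the type (i) systems. They asked what happens for type (ii), and they expected their results to extend to root systems other than $A_{n-1}$. For those root systems we know only of work on the analogue of Ruijsenaars' small couplings \cite{vDS,vDE}. In this paper we treat the two questions together.

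Let $R$ be a reduced irreducible root system with weight lattice $P$. Fix a period $K>0$ and couplings $0<g_\alpha<K$ that depend only on the length of the root $\alpha$, and put
$$
[u]=\sin\frac{\pi u}{K},\qquad c_\alpha(u)=\frac{[u+g_\alpha]}{[u]}.
$$
(In \cite{GH} the period is written $2\pi/\alpha$.) The classical Hamiltonians have leading terms $\pm\cos(\mu,p)\sqrt{U_\mu(x)U_\mu(-x)}$, where $\mu\in P$ and
\begin{equation}\label{U}
U_\mu(x)=\prod_{(\alpha,\mu)>0}c_\alpha\big((\alpha,x)\big)^{(\alpha^\vee,\mu)}.
\end{equation}
A compact configuration space is a region in which all the square roots are real, and which is bounded by zeros of the coefficients rather than by poles. We obtain three main results.

First, there is at most one such region. It exists if and only if the concave function
\begin{equation}\label{F}
F(x)=\sum_{\alpha\in R}\frac{2}{(\alpha,\alpha)}\min\big(\res{(\alpha,x)},g_\alpha\big)
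\end{equation}
attains its maximum over the Weyl alcove on an open set, and then it is that set (Theorem \ref{Thm:classical}). Here $\res{u}\in[0,K)$ is the residue of $u$ modulo $K$. The outcome depends strongly on $R$. The series $C_n$ and $D_n$ have infinite families of new compact forms. For $E_6$, $E_7$ and $E_8$ there are no new ones of type (i), so the expectation in \cite{GH} fails there.

Second, we classify the quantum systems. Every lattice that fits the compact configuration space carries a unitary representation of the algebra of observables, which is the spherical double affine Hecke algebra. If $g$ keeps a fixed distance $c_R$ from the resonant couplings, there are no other irreducible finite-dimensional unitary representations (Theorem \ref{Thm:quantum}). The constant $c_R$ depends only on $R$. The hypothesis thus holds for every generic ratio $g/K$ once $K$ is large, and in the simply laced case it excludes a bounded number of integers $g$ for each $K$.

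Third, under the same hypothesis we solve these systems. The joint spectrum is simple and coincides with the lattice of positions, and the eigenfunctions are self-dual and given by a finite formula (Theorem \ref{Thm:solution}). For simply laced systems of type (i) the hypothesis is not needed. The case $R=A_{n-1}$ includes the type (ii) systems of Feh\'er and Kluck.

The solutions in \cite{vDV,vDE,GH} start from a factorised eigenfunction and multiply it by Macdonald polynomials. We have no such eigenfunction for type (ii). Instead we deduce the spectrum from the classification: the Fourier transform of a unitary representation is unitary, and so it must again be a lattice model.

The algebraic tools, including the intertwiners and the role of the Gaussian, are Cherednik's \cite{Che}. Our modules are calibrated in the sense of Ram \cite{Ram} and semisimple in the sense of \cite[Chapter 3]{Che}. In type $A$ such modules are described by periodic tableaux \cite{SV,BCMN}, and the extremal property of $F$ is a case of Rains' triangle inequality \cite{Rai}. For small integer couplings in type $A$, the modular group action goes back to Kirillov \cite{Kir}.

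Section \ref{sec:classical} deals with the configuration spaces, Section \ref{sec:quantisation} with their quantisation and Section \ref{sec:eigfuncs} with the joint eigenvalue problem. Section \ref{sec:discussion} lists what remains open.

\medskip

\textit{Note.} We write $\alpha(x)=(\alpha,x)$ and $q^u=e^{2\pi\ri u/K}$. The symbol $1_S$ equals $1$ if the statement $S$ holds and $0$ otherwise.

\section{Compact configuration spaces}\label{sec:classical}

\subsection{Root system notation}
Let $R$ have rank $r$ and span the Euclidean space $E$, with short roots of squared length $2$. Put $\nu_\alpha=(\alpha,\alpha)/2$ and $\alpha^\vee=\alpha/\nu_\alpha$. We denote by $W$ the Weyl group, $Q^\vee$ the coroot lattice, $\omega_i$ the fundamental weights, $h$ the Coxeter number, $\theta$ the highest root and $\vartheta$ the highest short root. The simple roots $\alpha_1,\dots,\alpha_r$ and $\alpha_0=-\theta$ satisfy $\sum_jm_j\alpha_j=0$ with positive integers $m_j$ and $m_0=1$. The vector $\rho_g$ is defined by $\alpha_i(\rho_g)=g_{\alpha_i}$ for $i\geq1$. The alcove
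$$
\cA=\{x\in E\mid 0<\alpha(x)<K\ \text{for all}\ \alpha>0\}
$$
has closure a fundamental domain for $\hat W=W\ltimes KQ^\vee$. Its $j$th wall is where $\res{\alpha_j(x)}$ tends to $0$.

The zero sets of the functions
\begin{equation}\label{walls}
\alpha(x)-kK\qquad\text{and}\qquad\alpha(x)-kK-g_\alpha,\qquad \alpha\in R,\ k\in\Z,
\end{equation}
are called \emph{singular walls} and \emph{coupling walls}, respectively. Together they cut $E$ into open \emph{chambers}, which are permuted by $\hat W$. The set
$$
I(x)=\{\alpha\in R\mid\res{\alpha(x)}<g_\alpha\}
$$
is constant on each chamber $C$, and we put
$$
\lambda(C)=\sum_{\alpha\in I(C)}\alpha^\vee.
$$
A facet of $C$ in a coupling wall of $\alpha$ is \emph{upper} if $\alpha\in I(C)$ and \emph{lower} if $\alpha\notin I(C)$. Off the walls,
\begin{equation}\label{sign}
c_\alpha(-\alpha(x))<0\quad\text{iff}\quad\alpha\in I(x).
\end{equation}

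A minimal linear dependence among the gradients of the functions \eqref{walls} gives a combination of these functions that is a linear form in $(K,g)$. We call $g$ \emph{resonant} if one of these forms is non-zero but vanishes at $(K,g)$. The resonant values of $g/K$ make up finitely many points of $[0,1]$, or finitely many lines in $[0,1]^2$ if there are two root lengths. Let $d(K,g)$ be the distance from $g$ to the resonant values. \emph{From now on $g$ is non-resonant.} We use this in the following form.
\begin{itemize}
\item[(N)] A linear relation among those functions \eqref{walls} that vanish at a given point holds identically in $(K,g)$.
\end{itemize}
In particular, none of $2g_\alpha$, $\alpha(\rho_g)$ and $\alpha(\rho_g)+g_\alpha$ lies in $K\Z$ for $\alpha>0$.

\subsection{A variational principle}
We call a chamber $C\subset\cA$ a \emph{compact form} if $U_\mu(x)U_\mu(-x)>0$ on $C$ for all $\mu\in P$, and no facet of $C$ lies in a singular wall. It is of type (i) if $\overline C\subset\cA$ and of type (ii) otherwise.

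Fix a chamber $C\subset\cA$ and write $I=I(C)$. A root $\beta\neq\pm\alpha_j$ is a \emph{$j$-root} if $\beta\in I$ and $s_{\alpha_j}\beta\notin I$.

\begin{lemma}\label{Lemma:pairing}
Every $j$-root $\beta$ has $(\beta,\alpha_j)<0$, and
\begin{equation}\label{pairing}
(\lambda(C),\alpha_j)=2\cdot1_{\alpha_j\in I}-2\cdot1_{-\alpha_j\in I}-\sum_{j\text{-roots}\ \beta}|(\beta^\vee,\alpha_j)|.
\end{equation}
The $j$th wall of $\cA$ contains a facet of $C$ if and only if $(\lambda(C),\alpha_j)=2$.
\end{lemma}

\begin{proof}
Let $x\in C$, and let $x'$ be its mirror image in the $j$th wall. No other singular wall separates $x$ from $x'$. Hence, for $\beta\neq\pm\alpha_j$,
\begin{equation}\label{mirror}
\res{(s_{\alpha_j}\beta)(x)}=\res{\beta(x')}=\res{\beta(x)}-(\beta,\alpha_j^\vee)\res{\alpha_j(x)}.
\end{equation}
This proves the first claim. A pair $\beta,s_{\alpha_j}\beta$ contained in $I$ contributes zero to $(\lambda(C),\alpha_j)$, which gives \eqref{pairing}.

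The right-hand side of \eqref{pairing} equals $2$ precisely when $\alpha_j\in I$, $-\alpha_j\notin I$ and there are no $j$-roots. If the wall contains a facet, we see that these conditions hold by taking $x$ near a generic point of the facet. Conversely, if they hold, then \eqref{mirror} shows that the perpendicular from any $x\in C$ to the wall meets no other wall.
\end{proof}

\begin{theorem}\label{Thm:classical}
For a chamber $C\subset\cA$ the following are equivalent:
\begin{enumerate}
\item $C$ is a compact form;
\item $\lambda(C)=0$;
\item the function $F$ \eqref{F} attains its maximum over $\cA$ at every point of $C$.
\end{enumerate}
At most one chamber has these properties.
\end{theorem}

\begin{proof}
By \eqref{U} and \eqref{sign}, the sign of $U_\mu(x)U_\mu(-x)$ on $C$ is $(-1)^{(\lambda(C),\mu)}$. If $C$ is a compact form, each $(\lambda(C),\alpha_j)$ is therefore even. By Lemma \ref{Lemma:pairing} it is also less than $2$, so it is at most $0$. Since $\sum_jm_j\alpha_j=0$, we get $\lambda(C)=0$. The converse is immediate from the same two facts.

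Each term of $F$ is concave on $\cA$, and the gradient of $F$ on $C$ is $\lambda(C)$. Thus conditions 2 and 3 are equivalent. If $F$ is maximal at two points, then each term is affine on the segment between them, so no wall separates the points.
\end{proof}

We record two facts about the shape of the compact form, and one about all chambers.

\begin{lemma}\label{Lemma:shape}
Let $C$ be the compact form.
\begin{enumerate}
\item If $x\in\overline C$ lies on no upper facet, then $x\in\cA$ and $I(x)=I(C)$.
\item Suppose that the $j$th wall of $\cA$ meets $\overline C$ in a face of codimension two. Then $\alpha_j$ is long, and this face is the intersection of an upper and a lower facet, whose roots $\beta$ and $\beta+\alpha_j$ are short and span a subsystem of type $B_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the functions $\res{\beta(\cdot)}$ from $\cA$ to $\overline{\cA}$ by continuity. If the $j$th wall meets $\overline C$, then $\alpha_j\in I$ and $-\alpha_j\notin I$. By \eqref{pairing} the numbers $|(\beta^\vee,\alpha_j)|$ then add up to $2$ over the $j$-roots. By \eqref{mirror}, every $j$-root satisfies $\res{\beta(\cdot)}=g_\beta$ on the intersection.

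For part 1 it therefore suffices to show that if $\beta\in I$ and $\res{\beta(x)}=g_\beta$, then $x$ lies on an upper facet. The function $g_\beta-\res{\beta(\cdot)}$ is non-negative on $C$ and vanishes at $x$. It is thus a non-negative combination of the defining functions of the facets through $x$. By (N) this identity persists when all couplings are increased by the same amount. The left-hand side then increases, while the functions of the lower facets decrease. So an upper facet occurs.

For part 2, suppose that there are two $j$-roots $\beta\neq\beta'$. Then $\alpha_j,\beta,\beta'$ are linearly dependent. By (N) the couplings cancel in the corresponding relation, so $\beta$ and $\beta'$ have equal length and $\beta-\beta'$ is parallel to $\alpha_j$. This means that $\beta'=s_{\alpha_j}\beta$, which is absurd. Hence there is a single $j$-root $\beta$, and $(\beta^\vee,\alpha_j)=-2$. By (N), the only coupling walls that contain the face are those of $\beta$ and $\beta+\alpha_j$.
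\end{proof}

\begin{lemma}\label{Lemma:thick}
There is a constant $c_R$ with the following property. If $d(K,g)\geq c_R$, then every chamber contains, in each coset of $P$ in $E$, a set of the form $\{x,x+\omega_1,\dots,x+\omega_r\}$.
\end{lemma}

\begin{proof}
First take $K=1$. On each of the finitely many components of the set of non-resonant $g$, the arrangement has constant combinatorial type and its vertices are affine functions of $g$. Consider the barycentre of the vertices of a chamber in $\cA$. Its distance to any wall meeting $\overline{\cA}$ is an affine function of $g$ without zeros on the component, so it is at least a constant times $d(1,g)$. After rescaling, every chamber contains a ball whose radius is a constant times $d(K,g)$.
\end{proof}

\subsection{Examples and the type (i) couplings}\label{subsec:examples}
The substitution $g_\alpha\to K-g_\alpha$, made for all $\alpha$, changes $F$ by a constant. In the simply laced case we may therefore assume $g<K/2$. The \emph{standard} compact form is the one with $I=\emptyset$. It is the one studied in \cite{vDV,vDE}.

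For $R=A_{n-1}$, the $j$th component of $\lambda$ is the number of particles within distance $g$ on one side of $x_j$, minus the number on the other side. It vanishes for equidistant particles. So there is always a compact form, namely that of \cite{FKl}.

For $R=C_n$ with equal couplings, the same count applies to the $2n$ points $\pm x_j$. It gives zero at $x_j=(j-\frac12)K/2n$ whenever $2ng\notin K\Z$. Since $I(x)$ is locally constant in $g$, a compact form exists for all non-resonant pairs of couplings near such a point of the diagonal.

For $R=E_6$ only the standard form exists. Indeed, if $\alpha_j\notin I$, then \eqref{pairing} and $\lambda=0$ show that no neighbour of $\alpha_j$ in the extended diagram lies in $I$. So if $I\neq\emptyset$, then all $\alpha_j$ lie in $I$, and there are exactly two $j$-roots for each $j$. By uniqueness, $I$ is invariant under the rotation of the extended diagram, which must then fix both $4$-roots (we use Bourbaki's numbering). The only candidates are $\beta=\alpha_2+\alpha_3+\alpha_4+\alpha_5$ and $\beta+\alpha_0+\alpha_1+\alpha_6$. But if both are $4$-roots, then so is $\beta+\alpha_1$, a contradiction.

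We now determine all simply laced forms of type (i). Let $x^*\in\cA$ be the point with $\res{\alpha_j(x^*)}=K/h$ for all $j$. Let $I_k$ be the set of roots whose height is congruent modulo $h$ to one of $1,\dots,k$. Thus $I(x^*)=I_k$ for $k<hg/K<k+1$.

\begin{lemma}\label{Lemma:simplex}
Let $R$ be simply laced with $r\geq2$, and let $C$ be a chamber with $\overline C\subset\cA$. Then $x^*\in C$, and there is an integer $p$ coprime to $h$ such that
$$
C=\{x\mid \sgn(M)(b_i(x)-g)>0,\ i=0,\dots,r\},\qquad M=pK-hg.
$$
Here $b_i$ agrees on $\cA$ with $\res{\beta_i(\cdot)}$, and the $\beta_i$ form an extended base of $R$ with $\sum_im_ib_i=pK$. Moreover, $I(C)$ is $I_{p-1}$ or $I_p$, and one vertex of $C$ is $\hat W$-conjugate to $\rho_g$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of $C$, and consider the roots with $\res{\beta(x)}=g$. No two of them differ by a root, since $x\in\cA$. They therefore have non-positive inner products. A linear dependence among them could be taken with non-negative coefficients, contradicting (N). So they form a base of a subsystem of rank $r$. Let $\rho'$ be the half-sum of its positive roots, and write $x=x'+g\rho'$.

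Let $R''$ be the set of roots that take values in $K\Z$ at $x'$. On $R''$ the function $(\cdot,\rho')$ takes values in $\frac12\Z\setminus\{0\}$, and it takes the value $1$ exactly $r$ times. Use it to define simple roots in $R''$, and suppose that $s>0$ of them have the value $\frac12$. A root of value $1$ is either simple or a sum of two adjacent simple roots of value $\frac12$. There are then at most $(r-s)+(s-1)<r$ of them. Hence $s=0$, and our base is a base of $R''$.

It follows that $x$ is $\hat W$-conjugate to one of $r+1$ points, one for each vertex of $\cA$. (These are the regular residual points of \cite{HO}.) Since $\hat W$-orbits meet $\cA$ at most once, $C$ is a simplex and all $r+1$ points occur, including $\rho_g$. The facets through the latter give a base $\beta_1,\dots,\beta_r$ of $R$. The remaining root $\beta_0$ has non-positive inner product with all of them, so it is the lowest root. Thus $\sum_im_ib_i=pK$ for an integer $p$, and boundedness of $C$ gives the stated signs.

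The point where all $b_i$ equal $pK/h$ lies in $C$. As it lies on no singular wall, $p$ is coprime to $h$. All $\res{\alpha_j(\cdot)}$ are positive multiples of $K/h$ there, so it is $x^*$. Hence $I(C)=I_k$ for some $k$, and the $\beta_i$ have height $p$ modulo $h$. If $p\notin\{k,k+1\}$, then adding or subtracting a suitable $\alpha_j$ turns the inequality for $b_i$ into a strictly stronger one that holds on $C$. This is impossible.
\end{proof}

\begin{proposition}\label{Prop:typei}
Let $g<K/2$.
\begin{enumerate}
\item For $E_6$, $E_7$ and $E_8$, a compact form of type (i) exists only for $g<K/h$.
\item Let $R=D_n$ with $3\nmid h$, and put $k=\lfloor h/3\rfloor$. A compact form exists for all $k<hg/K<k+1$. Let $p$ be the integer with $|3p-h|=1$. The form is of type (i) if $g/K$ lies between $p/h$ and $1/3$, and of type (ii) otherwise.
\item For $D_n$ there are no other forms of type (i), apart from the standard one.
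\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{Lemma:simplex} we must decide when $\lambda_k=\sum_{\alpha\in I_k}\alpha$ vanishes, where $1\leq k<h/2$ and one of $k$, $k+1$ is coprime to $h$. By \eqref{pairing}, $(\lambda_k,\alpha_j)=2-n_j(k)$. Here $n_j(k)$ counts the roots $\beta$ of height $k$ modulo $h$ with $(\beta,\alpha_j)=-1$.

The roots counted by $n_0$ are the weights of a minuscule representation of a Levi subalgebra. From its principal grading we read off
$$
\begin{array}{c|l|l}
& k & n_0(k)\\\hline
E_6&1,4,5&1,3,3\\
E_7&1,4,5,6,7&1,2,2,3,3\\
E_8&1,6,7,10,11,12,13&1,2,2,3,3,3,3
\end{array}
$$
Four cases remain. Deleting $\alpha_2$ from the extended diagram leaves a chain, and its segments of length $k$ through $\alpha_4$ are counted by $n_2(k)$. There are at least three such segments for $E_7$ with $k=4,5$, and for $E_8$ with $k=6$. For $E_8$ with $k=7$, the subsystem $D_7$ spanned by $\alpha_2,\dots,\alpha_8$ has three roots of height $7$ that involve $\alpha_3$. So $n_1(7)\geq3$, and part 1 follows.

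For $D_n$ put $m=n-1=h/2$. The point $hx^*/K$ has coordinates $j=0,\dots,m$. Let $\phi$ be the function on $\Z/h\Z$ that equals $1$ on $1,\dots,k$, equals $-1$ on their negatives, and vanishes elsewhere. The numbers $\pm j$ cover $\Z/h\Z$ once, except that $0$ and $m$ occur twice. So the $j$th component of $\lambda_k$ is $\phi(j)+\phi(j+m)-\phi(2j)$. This vanishes for $j=0,m$, and otherwise equals
$$
1_{k/2<j\leq k}-1_{k/2<m-j\leq k}.
$$
Hence $\lambda_k=0$ if and only if $\lfloor k/2\rfloor+1+k=m$. This means that $3\nmid h$ and $k=\lfloor h/3\rfloor$. The odd one of $k$ and $k+1$ is then the integer $p$ of part 2.

It remains to find the type. Since $px^*$ is $\hat W$-conjugate to $x^*$, the roots of height $p$ modulo $h$ form an extended base. They define a simplex as in Lemma \ref{Lemma:simplex}, which contains $C$ and shrinks to $x^*$ as $g\to pK/h$. Take a positive root for the base $\beta_1,\dots,\beta_r$, of height $H$ and with $j$th coefficient $l$, where $l=0$ if $j=0$. At the $j$th vertex its value is $Hg+lM/m_j$ modulo $K$. As $m_j\leq2$ and $p$ is odd, this lies in $K\Z$ only if $g/K$ is a fraction with denominator less than $h$. No such fraction lies strictly between $p/h$ and $1/3$, so in that range the simplex stays inside $\cA$. When $g/K$ passes $1/3$, the roots of height $3$ make the vertex conjugate to $\rho_g$ leave $\cA$. By Lemma \ref{Lemma:simplex} the form is then of type (ii).
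\end{proof}

\section{Quantisation}\label{sec:quantisation}

\subsection{The algebra of observables}
We use the double affine Hecke algebra $\bH$ of \cite[Section 3.2]{Che}, in which positions and momenta both have lattice $P$. Put $a_i(x)=\alpha_i(x)$ for $i\geq1$ and $a_0(x)=1-\vartheta(x)$. These functions bound a small alcove $A_0$. The reflections $s_0,\dots,s_r$ in its walls and its stabiliser $\Omega$ generate $\tilde W=W\ltimes P$. Let $g_i$ and $c_i$ correspond to the gradient of $a_i$, and put $v_i=q^{g_i/2}$.

The algebra $\bH$ is generated by $T_0,\dots,T_r$, the group $\Omega$ and the exponentials $X^\mu=q^{(\mu,x)}$, $\mu\in P$. The $T_i$ satisfy the braid relations and $(T_i-v_i)(T_i+v_i^{-1})=0$. The group $\Omega$ permutes the $T_i$ and acts on functions of $x$. Finally, for $f\in\C[X]$,
\begin{equation}\label{cross}
T_if-(s_if)T_i=\frac{v_i-v_i^{-1}}{1-q^{a_i}}\,(f-s_if).
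\end{equation}
The generators are declared unitary, which defines an antilinear anti-involution $*$. We recall three facts \cite[Chapter 3]{Che}, \cite[Chapters 4--5]{Mac03}.

\emph{Intertwiners.} After localisation in $X$, we have $T_i=v_i+c_i(a_i)(s_i-1)$, where the $s_i$ and $\Omega$ satisfy the relations of $\tilde W$. The elements $\Phi_i=c_i(a_i)s_i=T_i-v_i+c_i(a_i)$ satisfy
\begin{equation}\label{Phi}
\Phi_if=(s_if)\Phi_i,\qquad\Phi_i^*=\Phi_i,\qquad\Phi_i^2=c_i(a_i)c_i(-a_i).
\end{equation}

\emph{The symmetriser.} The idempotent $e=e^*$ with $T_ie=v_ie$ for $i\geq1$ is
\begin{equation}\label{e}
e=\frac1N\sum_{u\in W}u\circ\Pi,\qquad\Pi(x)=\prod_{\alpha>0}c_\alpha(-\alpha(x)),\qquad N=\sum_{u\in W}\Pi(ux).
\end{equation}
By Macdonald's identity \cite{Mac72}, $N$ is a real constant. It equals $\Pi(-\rho_g)$, which is non-zero by (N). The algebra of observables is $e\bH e$. For $f\in\C[X]^W$ it contains the position observable $f(X)e$ and the Macdonald-Ruijsenaars Hamiltonian $\hS_f=f(Y^{-1})e$, where the $Y^\mu$ are Cherednik's commuting elements.

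\emph{Automorphisms.} Conjugation by the Gaussian $G(x)=q^{(x,x)/2}$ defines an automorphism $\tau$ of $\bH$. There is also a Fourier automorphism $\sigma$. Both commute with $*$ and fix $e$. For $f\in\C[X]^W$ we have
\begin{equation}\label{sigma}
\sigma\big(f(X)\big)=f(Y^{-1}),\qquad\sigma=\tau\,(\sigma\tau\sigma^{-1})\,\tau,\qquad\sigma^4=\mathrm{id}\ \text{on}\ e\bH e.
\end{equation}

By a \emph{compactified quantum RS system} we mean an irreducible $*$-representation of $e\bH e$ on a finite-dimensional Hilbert space.

\subsection{The finite-dimensional Hilbert space}
Fix a coset $\Lambda=x_0+P$ in $E$. For $w\in\tilde W$ with linear part $u$, put
$$
z_w=wx_0,\qquad x_w=u^{-1}z_w\in\Lambda,\qquad A_w=x_0-w^{-1}A_0=x_w-u^{-1}A_0.
$$
The cells $A_w$ are the regions cut out by the \emph{lattice walls} $\alpha(\xi)\in\alpha(x_0)+\nu_\alpha\Z$, and $A_{\pi w}=A_w$ for $\pi\in\Omega$. The cells $A_w$ and $A_{s_iw}$ are separated by the wall $\beta(\xi)=a_i(z_w)$, where $u\beta$ is the gradient of $a_i$. The cell $A_w$ lies on the side where $\beta$ is smaller.

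Let $C$ be the compact form. We call $\Lambda$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] every facet of $C$ lies in a lattice wall;
\item[(A2)] no face of $C$ of codimension two lies in a singular lattice wall.
\end{enumerate}
This is the quantisation condition. By (A1) there are finitely many admissible cosets. By Lemma \ref{Lemma:shape}, (A2) is automatic unless $R$ has a double bond. For simply laced $R$, the coset $P$ is admissible whenever $K,g\in\Z$. In the situation of Lemma \ref{Lemma:simplex}, an admissible coset exists if and only if $M\in\Z$. For $C_n$, the coset $(\Z+\frac12)^n$ is admissible if $K$ is even, the short coupling is an integer and the long coupling is odd.

For admissible $\Lambda$, let $L_\Lambda$ be the space of functions on $\{w\mid A_w\subset C\}$, extended by zero to $\tilde W$. For $A_w\subset C$ we define
\begin{equation}\label{action}
\begin{gathered}
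(T_i\phi)(w)=v_i\phi(w)+c_i\big(a_i(z_w)\big)\big(\phi(s_iw)-\phi(w)\big),\\
(\pi\phi)(w)=\phi(\pi^{-1}w),\qquad(X^\mu\phi)(w)=q^{(\mu,z_w)}\phi(w).
\end{gathered}
\end{equation}
If the $i$th wall of $A_w$ lies in a lower facet, the coefficient $c_i(a_i(z_w))$ is $0$. If it lies in an upper facet, the coefficient is $v_i+v_i^{-1}\neq0$. The lattice of positions is
$$
\cP=\{x\in\Lambda\cap\overline C\mid x\ \text{lies on no upper facet}\}.
$$
By Lemma \ref{Lemma:shape} it is contained in the open alcove, also for type (ii).

\begin{proposition}\label{Prop:model}
Let $\Lambda$ be admissible. Then \eqref{action} defines a simple $\bH$-module, and $eL_\Lambda$ is the space of functions on $\cP$. There is an invariant Hermitian form on $L_\Lambda$ that is positive definite on $eL_\Lambda$.
\end{proposition}

\begin{proof}
The relations involving $\Omega$ are clear. Each remaining relation involves only the cells around one face of a cell $A_w\subset C$, of codimension one or two. No singular lattice wall contains that face, since $C$ has no singular facets and (A2) holds. So \eqref{action} is regular on all the cells around the face, and without truncation it satisfies the relation. Consider a facet of $C$ through the face, with root $\beta$. The functions that vanish on the side where $\beta$ is larger form an invariant subspace, because $c_i$ vanishes on the adjacent cells on that side. Our truncation is therefore a subquotient, and it satisfies the relation.

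Two weights $z_w$ and $z_{w'}$ agree modulo $KQ^\vee$ only if an element of $\hat W$ with linear part $u'^{-1}u$ maps $A_w$ to $A_{w'}$. As both cells lie in $\cA$, this forces $w=w'$. The $X$-weights are thus distinct. The coefficients $c_i$ are non-zero on walls that meet $C$, and $C$ is convex. Hence the module is simple.

A function lies in $eL_\Lambda$ if and only if $c_i(a_i(z_w))(\phi(s_iw)-\phi(w))=0$ for all $i\geq1$ and $A_w\subset C$. This says that $\phi(w)$ depends only on $x_w$, and vanishes if $x_w$ lies on an upper facet. So $eL_\Lambda$ is the space of functions on $\cP$.

Define real weights $m(w)\neq0$, depending only on $A_w\subset C$, as follows. Crossing a lattice wall $\beta(\xi)=b$ in the direction of increasing $\beta$ multiplies $m$ by $c_\beta(b)/c_\beta(-b)$. The rule is unchanged under $\beta\to-\beta$, so $m$ is well defined up to a constant. For the form $\sum_wm(w)\phi(w)\overline{\psi(w)}$ the $\Phi_i$ are self-adjoint, and hence all generators are unitary.

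Fix $x\in\cP$, and consider the $w$ with $x_w=x$. The ratio $m(w)/\Pi(z_w)$ is the same for all those with $A_w\subset C$. The other cells lie beyond a lower facet through $x$, so $\Pi(z_w)=0$ for them. By \eqref{e}, the indicator function of $x$ has squared norm
\begin{equation}\label{Delta}
\Delta(x)=N\,m(w)/\Pi(z_w),\qquad x_w=x,\ A_w\subset C.
\end{equation}
To find its sign, note that on $A_w$
$$
\big\lfloor(\beta^\vee,\xi-x_0)\big\rfloor=(\beta^\vee,x-x_0)-1_{u\beta>0}.
$$
By \eqref{sign}, $\sgn m(w)$ is a constant times $-1$ raised to the sum of these integers over $\beta\in I(C)$. By \eqref{sign} and Lemma \ref{Lemma:shape}, $\sgn\Pi(z_w)$ is $-1$ raised to the number of $\beta\in I(C)$ with $u\beta>0$. So $\sgn\Delta(x)$ is a constant times $(-1)^{(\lambda(C),x-x_0)}=1$, and we can normalise $m$ so that $\Delta>0$.
\end{proof}

\subsection{The discrete difference operators}
The Hamiltonians $\hS_f$ are now commuting normal operators on $\ell^2(\cP,\Delta)$. Let $f_\mu=\sum_{\nu\in W\mu}X^\nu$. If $\mu$ is minuscule or $\mu=\vartheta$, then $\hS_{f_\mu}$ is Macdonald's operator restricted to $\cP$:
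\begin{equation}\label{Mac}
(\hS_{f_\mu}\phi)(x)=f_\mu(\rho_g)\phi(x)+\sum_{\nu\in W\mu}V_\nu(x)\big(\phi(x+\nu)-\phi(x)\big),
\end{equation}
$$
V_\nu(x)=\prod_{(\alpha,\nu)>0}\ \prod_{j=0}^{(\alpha^\vee,\nu)-1}c_\alpha\big(\alpha(x)+j\nu_\alpha\big).
$$
Here $\phi$ is extended by zero, and $V_\nu(x)$ is read as $0$ if a factor with $j=0$ vanishes.

To see this, recall that $\hS_{f_\mu}$ is a linear combination of $e$ and either $e\pi e$ or $eT_0e$. By \eqref{Delta}, we have $(e\psi)(x)=N^{-1}\sum_{x_w=x}\Pi(z_w)\psi(w)$. This is the formula used in the usual derivation of Macdonald's operators \cite{Mac03}, and the cells outside $C$ have weight zero in it. So that derivation applies unchanged.

Conjugation by $\Delta^{1/2}$ replaces the coefficient of $\phi(x+\nu)$ by $\sgn V_\nu(x)\sqrt{V_\nu(x)V_{-\nu}(x+\nu)}$. For type $A$ with $M>0$ these are the operators of \cite{GH}. For $M<0$ they are those of \cite{GH} up to a shift of $g$ by one.

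\subsection{Classification}
For an $\bH$-module $L$ and $z\in E\otimes\C$, let $L_z$ be the generalised weight space on which $X^\mu$ has eigenvalue $q^{(\mu,z)}$. If the wall between $A_w$ and $A_{s_iw}$ is neither a singular nor a coupling wall, then by \eqref{Phi}
\begin{equation}\label{transport}
\Phi_i\colon L_{z_w}\to L_{z_{s_iw}}\quad\text{is bijective}.
\end{equation}
This holds for complex $x_0$ as well, if the cells are defined using $\mathrm{Re}\,x_0$.

\begin{lemma}\label{Lemma:rebuild}
Let $C$ be the compact form and let $\Lambda$ satisfy (A1). Suppose that $L_{z_w}\neq0$ for some $A_w\subset C$, and that $L_{z_w}=0$ for all cells outside $C$ that are adjacent to a cell in $C$. Then $\Lambda$ is admissible, and $L$ contains a copy of $L_\Lambda$.
\end{lemma}

\begin{proof}
Take an $X$-eigenvector in $L_{z_w}$. Transport it to the other cells of $C$ along minimal galleries, using $\Omega$ and the operators $s_i=c_i(a_i)^{-1}\Phi_i$. Since $C$ is convex, these galleries stay in $C$, and any two with the same ends are related by braid moves inside $C$. So the resulting vectors are well defined. They have distinct weights, and the $\Phi_i$ that lead out of $C$ annihilate them. They therefore span a submodule on which the generators act by \eqref{action}.

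Suppose that (A2) fails, and consider the wedge in part 2 of Lemma \ref{Lemma:shape}. It is bisected by a lattice wall of the long root $2\beta+\alpha_j$, on which that root equals $2g_\beta$ modulo $K$. The two cells on either side span a module for two generators $T_s$ (short) and $T_l$ (long), which satisfy $(T_sT_l)^2=(T_lT_s)^2$. By \eqref{action}, $T_s=\mathrm{diag}(v_s,-v_s^{-1})$. The matrix $T_l$ has diagonal entries $(v_l-v_l^{-1})/(1-v_s^{\pm4})$ and non-zero off-diagonal entries. By the Cayley-Hamilton theorem,
$$
(T_sT_l)^2-(T_lT_s)^2=\tr(T_sT_l)\,[T_s,T_l],\qquad\tr(T_sT_l)=\frac{v_s(v_l-v_l^{-1})}{1-v_s^2}.
$$
Neither factor vanishes, which is a contradiction.
\end{proof}

\begin{theorem}\label{Thm:quantum}
Assume that $d(K,g)\geq c_R$. The compactified quantum RS systems are, up to equivalence, exactly the spaces $eL_\Lambda=\ell^2(\cP,\Delta)$ with $\Lambda$ admissible. In particular, there are none if there is no classical compact form.
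\end{theorem}

\begin{proof}
If $\Lambda$ is admissible, then $\cP\neq\emptyset$ by Lemma \ref{Lemma:thick}. So $eL_\Lambda$ is such a system by Proposition \ref{Prop:model}.

Conversely, let $\mathcal M$ be such a system, and put $L=\bH e\otimes_{e\bH e}\mathcal M$. Then $eL=\mathcal M$. The formula $(a\otimes\xi,b\otimes\eta)=(b^*a\xi,\eta)$ extends the inner product of $\mathcal M$ to an invariant Hermitian form on $L$. The $X^\mu$ act locally finitely, by \eqref{cross} and because $\C[X]$ is finite over $\C[X]^W$. Choose $x_0\in E\otimes\C$ with $L_{x_0}\neq0$.

Call a chamber \emph{occupied} if it meets a cell $A_w$ with $L_{z_w}\neq0$. At least one chamber is occupied. By \eqref{transport}, we have $L_{z_w}\neq0$ for all cells that meet an occupied chamber.

\emph{Step 1: definiteness.} Let $C$ be occupied. By Lemma \ref{Lemma:thick} there is a point $z\in x_0+P$ with $\mathrm{Re}\,z\in C$, and then $L_z\neq0$. The weights $uz$, $u\in W$, are distinct. For $0\neq\xi\in L_z$, formula \eqref{e} shows that the component of $e\xi$ in $L_z$ is $N^{-1}\Pi(X)\xi\neq0$. Hence
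$$
(e\xi,\xi)=(e\xi,e\xi)>0.
$$
As $X$ is unitary, $L_{uz}$ is orthogonal to $L_z$ unless $uz\equiv\bar z$ modulo $KQ^\vee$. Since $\mathrm{Re}\,z$ lies on no singular wall, this congruence forces $u=1$ and $z=\bar z$. So $x_0$ is real, and $N^{-1}(\Pi(X)\xi,\xi)$ is a positive definite form on $L_z$ for which $X$ is unitary. Consequently $X$ acts by scalars on $L_z$, and the original form is definite there, with sign
\begin{equation}\label{definite}
\sgn\big(N\Pi(z)\big)=\sgn(N)\,(-1)^{\#\{\alpha\in I(C)\mid\alpha>0\}}.
\end{equation}
By \eqref{transport}, $X$ acts by scalars on $L_{z_w}$ for every cell that meets $C$.

\emph{Step 2: parity.} By \eqref{Phi} and \eqref{sign}, transport across a lattice wall of $\pm\beta$ that meets $C$ multiplies the form by a number of sign $(-1)^{1_{\beta\in I(C)}+1_{-\beta\in I(C)}}$. Transport from $z$ to $z+\mu\in C$ thus changes its sign by $(-1)^{(\lambda(C),\mu)}$. But \eqref{definite} is constant on $C$. Taking $\mu=\omega_1,\dots,\omega_r$, as Lemma \ref{Lemma:thick} allows, we obtain
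\begin{equation}\label{parity}
\lambda(C)\in2Q^\vee\quad\text{for every occupied chamber}\ C.
\end{equation}

\emph{Step 3: coupling facets.} Crossing a coupling wall changes $\lambda$ by a coroot, and no coroot lies in $2Q^\vee$. So the chamber beyond a coupling facet of $C$ is not occupied. In particular, no cell meets both chambers, and the facet lies in a lattice wall.

\emph{Step 4: singular facets.} Suppose that a facet of $C$ lies in a singular wall.

Assume first that this is a lattice wall. Then $q^{a_i(z_w)}=1$ for some $i$ and some cell $A_w$ meeting $C$. The generator $T_i$ preserves $L_{z_w}$, on which $X$ acts by scalars. For $f=X^\mu$ with $s_if\neq f$, the left-hand side of \eqref{cross} then vanishes on $L_{z_w}$. The right-hand side is a non-zero multiple of $v_i-v_i^{-1}$ there, which is a contradiction.

If it is not a lattice wall, the chamber $C'$ beyond it is occupied. The set $I(C')$ is obtained from $I(C)$ by replacing one root by its negative. The signs in Step 2 are therefore the same in $C$ and $C'$. By \eqref{parity}, transport from a point of $\Lambda\cap C$ to a point of $\Lambda\cap C'$ preserves the sign of the form. But \eqref{definite} gives opposite signs at these points, which is again a contradiction.

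\emph{Step 5: conclusion.} Replacing $x_0$ by a $\hat W$-conjugate, we may assume that $C\subset\cA$. By \eqref{parity} and Step 4, $C$ is the compact form. By Step 3, the hypotheses of Lemma \ref{Lemma:rebuild} hold. So $\Lambda$ is admissible and $L\supset L_\Lambda$. The subspace $eL_\Lambda$ of $\mathcal M$ is non-zero and invariant, so it equals $\mathcal M$. The two invariant inner products on this irreducible module are proportional.
\end{proof}

\section{Joint eigenfunctions}\label{sec:eigfuncs}

\subsection{Fourier invariance}
Throughout this section $\Lambda$ is admissible, $\cP\neq\emptyset$, and we assume one of the following conditions:
\begin{enumerate}
\item[(a)] $d(K,g)\geq c_R$;
\item[(b)] $R$ is simply laced of rank at least two, and the compact form is of type (i).
\end{enumerate}
We write $L^\sigma$ for the module $L$ with $a\in\bH$ acting as $\sigma(a)$.

\begin{proposition}\label{Prop:Fourier}
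The modules $L_\Lambda^\sigma$ and $L_\Lambda$ are isomorphic.
\end{proposition}

\begin{proof}
Multiplication by $G(z_w)$ implements $\tau$ on $L_\Lambda$. Indeed, \eqref{action} is the truncation of the difference-reflection operators that define $\tau$, and a multiplication operator commutes with the truncation.

Assume (a). Since $\sigma$ commutes with $*$ and fixes $e$, the module $eL_\Lambda^\sigma$ is a compactified quantum system. By Theorem \ref{Thm:quantum} it is isomorphic to $eL_{\Lambda'}$ for an admissible $\Lambda'$. A simple module is determined by its non-zero spherical part, so $L_\Lambda^\sigma\cong L_{\Lambda'}$. Thus $\sigma$ permutes the finite set of isomorphism classes of the modules $L_\Lambda$. As $\tau$ fixes each of these classes, so does $\sigma\tau\sigma^{-1}$. By \eqref{sigma}, so does $\sigma$.

Assume (b), first with $M>0$. All facets are then lower. By \eqref{action}, the constant function satisfies $T_i1=v_i1$ for $i=0,\dots,r$ and is fixed by $\Omega$. So $Y^\mu1=q^{(\mu,\rho_g)}1$, and $-\rho_g$ is an $X$-weight of $L_\Lambda^\sigma$. By Lemma \ref{Lemma:simplex} it is also one of the weights $z_w$ of $L_\Lambda$, belonging to the cell at the vertex conjugate to $\rho_g$. By \eqref{transport}, all weights of $L_\Lambda$ occur in $L_\Lambda^\sigma$. The dimensions agree, so there are no others. The cells just outside $C$ are not $\hat W$-conjugate to cells in $C$, because $\lambda\neq0$ there. Lemma \ref{Lemma:rebuild} now gives the isomorphism.

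For $M<0$, replace $g$ by $K-g$. This sends $v_i$ to $-v_i^{-1}$ and changes neither $\bH$, $\sigma$ nor the walls. It turns upper facets into lower ones, and by Lemma \ref{Lemma:rebuild} it does not change the isomorphism class of $L_\Lambda$.
\end{proof}

\subsection{An orthonormal eigenbasis}
We identify $eL_\Lambda$ with $\ell^2(\cP)$ by means of the orthonormal basis of normalised indicator functions $\delta_x$, $x\in\cP$. Points of $\cA$ are separated by $\C[X]^W$. We can therefore choose, by interpolation, an even function $\gamma\in\C[X]^W$ that agrees with $G$ on $\cP$. Define
\begin{equation}\label{Psi}
\Psi_y(x)=G(x)\,G(y)\,\big(\hS_\gamma\delta_y,\delta_x\big),\qquad x,y\in\cP.
\end{equation}
This is a finite expression, computable from \eqref{action}.

\begin{theorem}\label{Thm:solution}
Under condition (a) or (b), the functions $\Psi_y$, $y\in\cP$, form an orthonormal basis of $\ell^2(\cP)$. They satisfy
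$$
\hS_f\Psi_y=f(y)\Psi_y\quad\text{for all}\ f\in\C[X]^W,\qquad\Psi_y(x)=\Psi_x(y).
$$
In particular, the joint spectrum is simple and equal to $\cP$. The unitary operators $G$ and $\hS_\gamma$ generate a projective representation of $SL(2,\Z)$.
\end{theorem}

\begin{proof}
By Proposition \ref{Prop:Fourier} there is an invertible operator $S$ on $L_\Lambda$ with $SaS^{-1}=\sigma(a)$. It preserves $eL_\Lambda$. As $\sigma$ commutes with $*$, Schur's lemma lets us take $S$ unitary on $eL_\Lambda$. By \eqref{sigma} we have $Sf(X)S^{-1}=\hS_f$ there. So the vectors $S\delta_y$ form an orthonormal basis of joint eigenfunctions, with eigenvalues $f(y)$. Moreover $SGS^{-1}=\hS_\gamma$.

The second identity in \eqref{sigma} shows that $S$ and $G\hS_\gamma G$ implement the same automorphism of $e\bH e$. They agree up to a phase, which we absorb in $S$. Then $S\delta_y=\Psi_y$.

To prove self-duality, we show that the matrix of $\hS_\gamma$ is symmetric. By \eqref{action}, complex conjugation of functions replaces $T_i$ by $T_i^{-1}$ and commutes with $\Omega$. This is the bar involution of the affine Hecke algebra. It sends $Y^\mu$ to a conjugate of $Y^{w_0\mu}$ by an element independent of $\mu$, where $w_0$ is the longest element of $W$. So it fixes the central elements $f_\mu(Y^{-1})$, and each $\hS_{f_\mu}$ has a real matrix. Its transpose is thus its adjoint $\hS_{f_{-\mu}}$. As $\gamma$ is even, $\hS_\gamma$ is symmetric, and hence so is $S$.

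Finally, $SG=\hS_\gamma S$ is the braid relation $G\hS_\gamma G=\hS_\gamma G\hS_\gamma$. It gives $(G\hS_\gamma)^6=S^4$, which is a scalar by \eqref{sigma}. These are the defining relations of $SL(2,\Z)$.
\end{proof}

In case (b) with $M>0$, the eigenfunctions are Macdonald polynomials $P_\mu$. Up to $\hat W$, the lattice $\cP$ consists of the points $\rho_g+\mu$ with $\mu$ dominant and $\theta(\mu)\leq M$. This set of weights is saturated in the dominance order and has distinct joint eigenvalues, so the $P_\mu$ are defined. As all facets are lower, evaluation at the points $z_w$ is a homomorphism from the polynomial representation to $L_\Lambda$. In the evaluation formula \cite{Che,Mac03}
$$
P_\mu(\rho_g)=\prod_{\alpha>0}\prod_{j=0}^{\alpha(\mu)-1}c_\alpha\big(\alpha(\rho_g)+j\big),
$$
no factor vanishes. This follows from (N) for $j=0$, and for $j>0$ from the fact that no wall separates two points of $\overline C$. Hence $\Psi_{\rho_g+\mu}$ is a non-zero multiple of $\Delta^{1/2}P_\mu$. With Proposition \ref{Prop:typei}, this identifies the counterparts of the systems in \cite{GH} for all other simply laced root systems.

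\section{Discussion}\label{sec:discussion}
We have shown that one concave function governs the compactified trigonometric RS systems of every reduced root system. It selects the classical configuration space. Away from the resonances, the same parity argument classifies the unitary quantum systems, and this classification fixes their spectra.

Several questions remain. When $0<d(K,g)<c_R$, Proposition \ref{Prop:model} still provides commuting normal Hamiltonians on every admissible lattice, but we have found their spectrum only in case (b). We expect Theorem \ref{Thm:solution} to hold for all non-resonant couplings. Theorem \ref{Thm:classical} reduces the existence of a compact form to a linear programme, but we have not listed all couplings for which one exists; in particular, we do not know whether $E_7$ or $E_8$ has one of type (ii). Outside type $A$ we have dealt with the classical configuration spaces only, and the completed phase spaces have yet to be constructed. Finally, it would be natural to extend the method to the pairs $(R,R^\vee)$ of \cite{vDE}, to the five-coupling systems underlying \cite{vDS}, and to the elliptic lattice models of \cite{vDG}.

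\end{document}
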